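\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\Ol}{{\mathcal O}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\li}{{\mathcal L}}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\proj}{\mathbb P}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\kd}{-K_X \cdot}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cycl}{N_1}
\newcommand{\cycx}[1]{\cycl(#1,X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Manifolds connected by rational curves of given degree]{The Picard number of manifolds connected by rational curves of given degree}
\author{Claude}
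\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a complex polarized manifold in which two general points lie on a rational curve of $H$-degree $d\ge 3$. We show that either $X$ is chain connected by $d$ families of lines, or it contains a subvariety of codimension at most $d-2$ whose curves span a subspace of $\cycl(X)$ of dimension at most $d-1$.\\
We deduce a bound on the Picard number which holds in every degree and does not involve the dimension. If all rational curves of $X$ have anticanonical degree at least $i\ge 2$, for instance if $X$ is Fano of pseudoindex $i$, then $\rho_X\le 2d-3$. For $i>d/2$ we obtain the sharp bound $\rho_X\le d$.
\end{abstract}

\maketitle

\section{Introduction}

A polarized manifold $(X,H)$ of dimension $n\ge 2$ will be called \emph{rationally $d$-connected} if two general points of $X$ lie on an irreducible rational curve of $H$-degree $d$. The integer $d$ measures the complexity of a rationally connected manifold, and one would like to know how much of the geometry of $X$ it controls when the dimension is arbitrary.\par
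\medskip
This has been studied for small $d$. Ionescu and Russo \cite{IR} proved that $\rho_X\le 2$ when $d=2$ and $H$ is very ample. For $d=3$, Occhetta and Paterno found a dichotomy. If $X$ is covered by lines then $\rho_X\le 3$ \cite{OP1}. If it is not, then $\rho_X$ is unbounded, but $X$ is a blow-up of a manifold of Picard number one along disjoint centers, and the bound $\rho_X\le 3$ returns if $X$ is Fano and $n>2$ \cite{OP2}. Their proofs go through the ways in which a cubic can break, and use that each of these produces a line, which cannot break again. We are not aware of any bound independent of the dimension for $d\ge 4$.\par
\medskip
In this paper we treat all degrees. The first result is a structure theorem, which needs no further assumption on $X$. We write $\cycx{Z}$ for the subspace of $\cycl(X)$ spanned by the curves contained in a subvariety $Z$.

\begin{theorem}\label{structure}
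Let $(X,H)$ be rationally $d$-connected with respect to a family $V$. Through a very general point of $X$ there is a limit $\Gamma_1+\dots+\Gamma_p$ of curves of $V$, where $p\le d$ and each $\Gamma_j$ is a positive multiple of a rational curve, such that one of the following holds:
\begin{enumerate}
\item $p=d$, the $\Gamma_j$ are lines, $X$ is chain connected by their families of deformations, and $\cycl(X)=\langle[\Gamma_1],\dots,[\Gamma_d]\rangle$;
\item $p\le d-1$ and there is an irreducible subvariety $Z\subseteq X$ with
$$\codim Z\le p-1,\qquad \cycx{Z}\subseteq\langle[\Gamma_1],\dots,[\Gamma_p]\rangle .$$
\end{enumerate}
\end{theorem}

For $d=2$ this gives $\rho_X\le 2$. For $d=3$ and $\rho_X>3$ it gives a prime divisor with $\dim\cycx{Z}\le 2$, like the exceptional divisors found in \cite{OP2}.\\
It is classical that $\cycl(X)$ is spanned by the components of \emph{all} the degenerations of $V$, but there is no control on how many of these there are. The idea here is to keep a single one. We let the curves break only when this costs at most one dimension in the locus that they sweep out. When no such breaking is left, the Hodge index theorem shows that the other degenerations can be ignored.\par
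\medskip
Let $i_X$ be the infimum of the anticanonical degrees of the rational curves of $X$; for a Fano manifold this is the pseudoindex. Our main result says that, in every degree, a large Picard number is always accompanied by rational curves of anticanonical degree at most one.

\begin{theorem}\label{main}
Let $(X,H)$ be rationally $d$-connected, with $d\ge3$, and assume that $i_X\ge 2$. Then
$$\rho_X\ \le\ \max\left\{d,\ d-1+\left\lfloor\frac{d-2}{i_X-1}\right\rfloor\right\}\ \le\ 2d-3 .$$
Moreover:
\begin{enumerate}
\item if $i_X>d/2$, then $\rho_X\le d$;
\item if $i_X\ge d$ and $\rho_X=d$, then $X$ is chain connected by $d$ numerically independent families of lines, whose classes add up to the class of the connecting curves;
\item if $\ell$ is the least $H$-degree of a dominating family of rational curves, then
$$\rho_X\ \le\ d-\ell+1+\left\lfloor\frac{d-\ell}{i_X-1}\right\rfloor .$$
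\end{enumerate}
\end{theorem}

For every $d$ and every $\ell\le d$, the bounds in (1) and (3) are attained by Fano manifolds of arbitrarily large pseudoindex.\par
\medskip
Theorem (\ref{main}) is a counterpart, with the degree in place of the dimension, of the inequality $\rho_X(i_X-1)\le n$ for Fano manifolds. That inequality was conjectured in \cite{BCDD}, established in special cases in \cite{ACO,NO} among others, and recently proved by OpenAI \cite{OAI} by means of Gromov--Witten theory; see also \cite{Li}. It gives no bound in terms of $d$, since $n$ can be arbitrarily large while $d$ and $i_X$ stay fixed.\\
To pass from Theorem (\ref{structure}) to Theorem (\ref{main}) we need a form of it relative to the subvariety $Z$. When $X$ is Fano and $Z$ is a divisor this is contained in work of Casagrande \cite[Theorem 1.2]{Ca}. We prove the form that we need in Proposition (\ref{relative}), by a bend-and-break argument which uses neither result. Its statement is modelled on the inequality of \cite{OAI} recalled in \cite[Section 2]{Li}. Its proof rests on the divisor relation of Lee and Pandharipande \cite{LP} and on the positivity of the cotangent line at a general point; descendants of the point class also play a role in \cite{OAI}. For other bend-and-break results which control the size of the families produced, see \cite{JLR}.\par
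\medskip
Two questions are left open. We do not know whether $\rho_X\le d$ when $2\le i_X\le d/2$. Nor do we bound $\rho_X$ in terms of $d$ for Fano manifolds of pseudoindex one, where $\rho_X=3d$ occurs. In that case we prove the bound $2d-3$ modulo the classes of rational curves of anticanonical degree one (Proposition (\ref{one})).\par
\smallskip
Theorem (\ref{structure}) is proved in Sections \ref{secbreak} and \ref{secstructure}, and Theorem (\ref{main}) in Sections \ref{sectails} and \ref{secmain}. The last section contains the examples.

\section{Background material}

We work over the complex numbers. Throughout, $X$ is a smooth projective variety of dimension $n\ge 2$ and $H$ is an ample line bundle on it.

\subsection{Families of rational curves}

A \emph{family of rational curves} is an irreducible component of $\textrm{Ratcurves}^n(X)$ \cite[II.2.11]{Kob}; it is \emph{dominating} if its curves sweep out a dense subset of $X$. A \emph{line} is a rational curve of $H$-degree one. Families of lines are proper.

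\begin{definition}
We say that $(X,H)$ is \emph{rationally $d$-connected with respect to} a family $V$ if $H\cdot V=d$ and two general points of $X$ lie on a curve of $V$.
\end{definition}

{\bf Notation}: We denote by $[\Gamma]\in\cycl(X)$ the numerical class of a $1$-cycle $\Gamma$, and by $\langle\dots\rangle$ the linear span. For a cycle or a class $\gamma$ we set
$$m(\gamma):=\kd\gamma .$$
All the subspaces $L\subseteq\cycl(X)$ that we consider are spanned by classes of curves. We write $D\perp L$ if the divisor $D$ vanishes on $L$.\par
\medskip
A nonconstant map $f:\pu\to X$ is \emph{free} if $f^*T_X$ is nef, and \emph{very free} if $f^*T_X$ is ample. A free map has anticanonical degree at least two. Let $X^{\rm nf}$ be the union of the closures of the loci swept out by irreducible families of non-free maps. We will use the following facts.

\begin{proposition}\label{facts}
\
\begin{itemize}
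\item[(a)] $X^{\rm nf}$ is a countable union of proper closed subsets \cite[II.3.10, II.3.11]{Kob}.
\item[(b)] Free maps of class $\alpha$ with two distinct marked points, up to isomorphism, form a smooth stack of pure dimension $n+m(\alpha)-1$, and each of the two evaluation maps to $X$ is smooth \cite[II.1.7, II.3.5.4]{Kob}.
\item[(c)] If sufficiently many free curves are attached to a rational curve at distinct points, then the resulting comb has a smoothable subcomb with at least one tooth \cite[II.7.9]{Kob}.
\item[(d)] If $X$ is rationally connected, then every finite subset of $X$ lies on a very free curve, and $\cycl(X)$ is spanned by classes of rational curves \cite[IV.3.9, IV.3.13]{Kob}.
\end{itemize}
\end{proposition}

\begin{theorem}\label{rcfib}
{\rm(\cite[IV.4.16]{Kob}, \cite[Corollary 4.4]{ACO})}
Let $\li^1,\dots,\li^k$ be families of lines. There are a dense open subset $X^0\subseteq X$ and a proper surjective morphism $\pi:X^0\to Y^0$ onto a quasi-projective variety, whose fibers are equivalence classes for the relation of being joined by a chain of curves of these families. If $Y^0$ is a point, then $\cycl(X)=\langle[\li^1],\dots,[\li^k]\rangle$.
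\end{theorem}

We also need the Hodge index theorem in the following form.

\begin{lemma}\label{hodge}
Let $Z\subseteq X$ be an irreducible subvariety, let $W\subset Z$ be a closed subset which is empty or of codimension at least two in $Z$, and let $D$ be a divisor on $X$. If $D\cdot C=0$ for every complete curve $C\subseteq Z\setminus W$, then $D\perp\cycx{Z}$.
\end{lemma}

\begin{proof}
We may assume that $r=\dim Z\ge 2$. If $A$ is very ample, the intersection of $Z$ with $r-1$ general members of $|A|$ misses $W$. Hence $D\cdot A^{r-1}\cdot Z=0$ for every ample class $A$. Taking $A=H+\varepsilon D$ with $\varepsilon$ small, we get $D\cdot H^{r-1}\cdot Z=D^2\cdot H^{r-2}\cdot Z=0$. These two equalities imply that $D_{|Z}$ is numerically trivial \cite[Example 19.3.3]{Fu}.
\end{proof}

\subsection{Stable maps}\label{stable}

We refer to \cite{BM,FP}. For a class $\gamma\neq 0$ we denote by $\M_k(\gamma)$ the proper Deligne--Mumford stack of stable maps $f:(C,p_1,\dots,p_k)\to X$ of genus zero and numerical class $\gamma$, and by $e_j$ the evaluation at $p_j$. Its coarse space is projective. Every irreducible closed subset of $\M_k(\gamma)$ is the image of a finite map from a normal projective variety $S$ which carries a family
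$$\C\to S,\qquad \sigma_1,\dots,\sigma_k:S\to\C,\qquad f:\C\to X$$
of stable maps \cite[Th\'eor\`eme 16.6]{LMB}. We denote by $\psi$ the first Chern class of $\sigma_1^*\omega_{\C/S}\simeq\sigma_1^*\Ol_\C(-\sigma_1)$, the cotangent line at the first marked point.\par
\smallskip
After a further finite cover of $S$, the family can be \emph{cut along the nodes} of its general member. Each component of the general member, marked by its special points, then gives a family of stable maps over the whole of $S$, and so does each connected union of components. The class $\psi$ can be computed on the family given by the component containing $p_1$.

\begin{definition}
The \emph{pieces} of a stable map $f:C\to X$ are the cycles $f_*C_j$, one for each irreducible component $C_j$ of $C$ on which $f$ is not constant.
\end{definition}

Each piece is a positive multiple of a rational curve, and a stable map of class $\gamma$ has at most $H\cdot\gamma$ pieces. Under specialization each piece becomes a sum of one or more pieces, and these sums partition the pieces of the limit. This has two consequences.
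\begin{itemize}
\item[(P1)] Let $T\subseteq\M_k(\gamma)$ be irreducible and closed, and let $p(T)$ be the number of pieces of its general member. The members with more than $p(T)$ pieces form a proper closed subset $T^+\subset T$. The pieces of all the other members have the same classes as those of the general one.
\item[(P2)] Given a subspace $L\subseteq\cycl(X)$, the stable maps having a piece whose class is not in $L$ form a closed subset of $\M_k(\gamma)$.
\end{itemize}

\section{Preliminaries}

The three lemmas of this section will be used in Section \ref{sectails}. The first is the part of the relation of \cite{LP} that we need, stated for an arbitrary normal base.

\begin{lemma}\label{relation}
Let $S$ be a normal projective variety carrying a family of two-pointed stable maps of class $\beta$, whose general member has irreducible domain. Let $D$ be a divisor on $X$. Then there is a linear equivalence
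$$e_2^*D-e_1^*D-(D\cdot\beta)\,\psi\ \sim\ \sum c_\Delta\,\Delta,\qquad c_\Delta\in\mathbb Z,$$
in which each $\Delta\subset S$ is a prime divisor with the following property: its general member has a node separating $p_1$ from $p_2$, and $D$ has nonzero degree on the side of this node which contains $p_2$.
\end{lemma}

\begin{proof}
The line bundle $N=f^*\Ol_X(D)\otimes\Ol_\C(-(D\cdot\beta)\sigma_1)$ is trivial on the generic fiber of $\C\to S$. Let $u$ be a rational section which trivializes it there. Then $t=\sigma_2^*u/\sigma_1^*u$ is a rational section of $\sigma_2^*N\otimes\sigma_1^*N^{-1}$, whose class is the left hand side. We compute the order of $t$ along a prime divisor $\Delta$.\\
Pull the family back to the strict henselization of the discrete valuation ring $\Ol_{S,\Delta}$ and take the minimal resolution of the total space. This replaces some nodes with chains of curves contracted by $f$. The special fiber is a reduced tree $\sum F_j$, and $\operatorname{div}(u)=\sum n_jF_j$. If $\sigma_1$ meets $F_{j_1}$ and $\sigma_2$ meets $F_{j_2}$, the order of $t$ is $n_{j_2}-n_{j_1}$.\\
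If this is not zero, there are consecutive components $F_j,F_k$ on the path from $F_{j_1}$ to $F_{j_2}$ with $n_j\ne n_k$. Let $G$ be the side of the node $F_j\cap F_k$ which contains $F_k$. It meets $\sigma_2$ and not $\sigma_1$, so $f^*D\cdot G=N\cdot G=n_j-n_k\neq0$.
\end{proof}

\begin{lemma}\label{psi}
Let $S$ be a normal projective variety of dimension $s\ge1$ carrying a family of pointed stable maps such that $e_1$ is constant. Assume that the general member has irreducible domain, and that the map sending a member $f:C\to X$ to the cycle $f_*C$ is generically finite on $S$. Then $\psi^s>0$.
\end{lemma}

\begin{proof}
In this proof we may assume that $H$ is very ample. Let $B\to S$ be a morphism from a smooth projective curve. After a finite base change, cut the induced family along the nodes of its general member, and consider the component containing $p_1$.\\
If $f$ is constant on this component, we get a family of stable pointed curves, and $\psi\cdot B\ge0$ because cotangent line classes are nef on $\overline M_{0,k}$.\\
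Otherwise let $\Sigma\to B$ be the minimal resolution of the corresponding surface, $F$ a fiber, $\sigma$ the section given by $p_1$, and $A$ the pull-back of $H$. We have $h:=A\cdot F>0$, $A\cdot\sigma=0$ and $\sigma^2=-\psi\cdot B$. Since $(A-h\sigma)\cdot F=0$, the Hodge index theorem gives $(A-h\sigma)^2\le0$, that is
\begin{equation}\label{hit}
h^2\,\psi\cdot B\ \ge\ A^2\ \ge\ 0 .
\end{equation}
Thus $\psi$ is nef.\par
\smallskip
As $S$ is normal, the Chow forms of the cycles $f_*C$ define a morphism from $S$ to a projective space. It is generically finite by assumption, so the pull-back $\kappa$ of the hyperplane class is nef and $\kappa^s>0$. The class $\kappa$ is represented by the divisor of members which meet a general linear space of codimension two. So, if $B$ is a general complete intersection curve in $S$, we have $\kappa\cdot B=A^2$, and $h$ is the $H$-degree of the members of the family. By (\ref{hit}),
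$$(h^2\psi-\kappa)\cdot N_1\cdots N_{s-1}\ge0$$
for all ample, hence for all nef classes $N_j$ on $S$. Choosing the $N_j$ among $\psi$ and $\kappa$ we obtain $(h^2\psi)^s\ge(h^2\psi)^{s-1}\kappa\ge\dots\ge\kappa^s>0$.
\end{proof}

\begin{lemma}\label{curve}
Let $X$ be rationally connected and let $D$ be a divisor which is not numerically trivial. For a general $x\in X$ and any $z\ne x$ there are irreducible rational curves $C$ through $x$ and $z$ with $D\cdot C\ne0$ and $m(C)$ arbitrarily large.
\end{lemma}

\begin{proof}
We first find a free map $g:\pu\to X$ on which $D$ has nonzero degree. By Proposition (\ref{facts}) there is a rational curve $C_0$ with $D\cdot C_0\neq0$, and there is a smoothable comb with handle $C_0$ and at least one tooth, all of whose teeth pass through a point $x_0\notin X^{\rm nf}$. The teeth are free. The closure of the locus swept out by the smoothing contains $x_0$, so a general curve of the smoothing is free as well. Since $D\cdot C_0\ne0$, the divisor $D$ cannot have degree zero on this curve and on all the teeth. This gives $g$.\par
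\smallskip
Let $x\notin g(\pu)$, and pick $w\in g(\pu)$ with $w\ne z$. Let $h:\pu\to X$ be a very free map, birational onto its image, which passes through $x$, $z$ and $w$. Mark points $p_1,p_2$ over $x,z$, and attach a $k$-fold cover of $g$ at a point over $w$. The resulting stable map $f$ has $H^1(f^*T_X(-p_1-p_2))=0$, so it can be smoothed keeping the images of $p_1$ and $p_2$ fixed. The cycle of $f$ contains $h(\pu)$ with multiplicity one, hence a general smoothing is birational onto its image. Its class is $[h_*\pu]+k[g_*\pu]$, and it is enough to take $k$ large.
\end{proof}

\section{Breaking in codimension one}\label{secbreak}

If a family of rational curves does not break, the curves in the locus that it sweeps out from a subvariety $Y$ are numerically combinations of curves in $Y$ and of the class of the family \cite[Lemma 4.1]{ACO}. The next statement is a substitute for families which do break. It will be used in the proofs of both theorems.

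\begin{proposition}\label{break}
Let $T\subseteq\M_2(\gamma)$ be irreducible and closed, and let $L\subseteq\cycl(X)$ be a subspace containing $\cycx{e_1(T)}$. Then there are a member of $T$, with pieces $\Gamma_1,\dots,\Gamma_p$, and an irreducible subvariety $Z'\subseteq e_2(T)$ such that
$$\dim Z'\ge\dim e_2(T)-(p-1),\qquad \cycx{Z'}\subseteq L+\langle[\Gamma_1],\dots,[\Gamma_p]\rangle .$$
\end{proposition}

\begin{proof}
Consider the irreducible closed subsets $U\subseteq T$ such that
\begin{equation}\label{weight}
\dim e_2(U)+p(U)\ \ge\ \dim e_2(T)+1 .
\end{equation}
The set $T$ itself is one of them. Since $p(U)\le H\cdot\gamma$, we can choose one with $p:=p(U)$ maximal. Let $Z'=e_2(U)$ and let $\Gamma_1,\dots,\Gamma_p$ be the pieces of a general member of $U$. The bound on $\dim Z'$ is (\ref{weight}).\par
\smallskip
Let $U'$ be an irreducible component of the closed set $U^+$ of (P1). Then $p(U')\ge p+1$, so by maximality $U'$ does not satisfy (\ref{weight}). Therefore
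$$\dim e_2(U')+p+1\ \le\ \dim e_2(T)\ \le\ \dim Z'+p-1 .$$
It follows that $W:=e_2(U^+)$ is empty or has codimension at least two in $Z'$.\par
\smallskip
Let $D$ be a divisor with $D\perp L+\langle[\Gamma_1],\dots,[\Gamma_p]\rangle$, and let $C\subseteq Z'\setminus W$ be an irreducible complete curve. Choose a family of members of $U$ over a smooth projective curve $B$ such that $e_2(B)=C$. None of these members is in $U^+$. So, by (P1), $f^*D$ has degree zero on every component of every fiber of $\C\to B$. The fibers are trees of rational curves, hence $f^*\Ol_X(D)$ is the pull-back of a line bundle on $B$, and
$$\deg_Be_2^*D=\deg_Be_1^*D=0,$$
because $D\perp\cycx{e_1(T)}$. Thus $D\cdot C=0$, and Lemma (\ref{hodge}) gives $D\perp\cycx{Z'}$. As this holds for every such $D$, the inclusion follows.
\end{proof}

\section{Proof of Theorem (\ref{structure})}\label{secstructure}

\begin{proof}
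There are finitely many families of lines on $X$. We can therefore choose a very general point $x$ such that the curves of $V$ through $x$ sweep out a dense subset of $X$, and such that $x$ lies in the open set $X^0$ of Theorem (\ref{rcfib}) for every collection of families of lines.\\
Take an irreducible family of curves of $V$ through $x$ with dense locus. Mark on their normalizations a point $p_1$ over $x$ and an arbitrary point $p_2$, and take the closure in $\M_2([V])$. A suitable component $T$ of this closure has $e_1(T)=\{x\}$ and $e_2(T)=X$.\\
Proposition (\ref{break}), applied with $L=0$, gives a limit $\Gamma=\Gamma_1+\dots+\Gamma_p$ of curves of $V$ through $x$, and a subvariety $Z$ with
$$\codim Z\le p-1,\qquad\cycx{Z}\subseteq\langle[\Gamma_1],\dots,[\Gamma_p]\rangle .$$
Since $H\cdot\Gamma=d$ we have $p\le d$. If $p\le d-1$ we are in case (2).\par
\smallskip
Assume that $p=d$, so that each $\Gamma_j$ is a line. Let $\li^j$ be a family of lines containing $\Gamma_j$, and let $\pi:X^0\to Y^0$ be the fibration associated to $\li^1,\dots,\li^d$. The cycle $\Gamma$ is connected and passes through $x$, so it lies in the fiber of $\pi$ through $x$.\\
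Suppose that $\dim Y^0>0$. Let $x_1,x_2\in X^0$ be general points and let $C$ be a curve of $V$ through them. Choose an effective Cartier divisor on $Y^0$ which contains $\pi(x_1)$ and contains neither $\pi(x_2)$ nor $\pi(x)$, and let $D$ be the closure in $X$ of its preimage. Then $D$ is disjoint from $\Gamma$, while it meets $C$ without containing it. So $D\cdot\Gamma=0<D\cdot C$, which is impossible because $[\Gamma]=[C]$.\\
Hence $Y^0$ is a point, and by Theorem (\ref{rcfib}) we are in case (1).
\end{proof}

\section{Tails meeting a subvariety}\label{sectails}

In this section $X$ is rationally connected and $i_X\ge1$; every Fano manifold satisfies these assumptions. Our aim is to estimate how much of $\cycl(X)$ can be missed by a subvariety $Z$.\\
We join $Z$ to a very general point by curves of large degree, and break off from them a tail which meets $Z$. The point is to choose the degeneration so that the tails sweep out a locus of at least the expected dimension.

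\begin{proposition}\label{tails}
Let $Z\subset X$ be an irreducible subvariety and let $L$ be a subspace with $\cycx{Z}\subseteq L\subsetneq\cycl(X)$. Then there are a class $\gamma$ and an irreducible closed subset $T\subseteq\M_2(\gamma)$ such that
\begin{itemize}
\item[(a)] $e_1(T)\subseteq Z$;
\item[(b)] every member of $T$ has a piece whose class is not in $L$;
\item[(c)] $\dim e_2(T)\ge\dim Z+m(\gamma)-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $a=\codim Z$; since $L\ne\cycl(X)$ we have $a\ge1$. Fix a divisor $D\perp L$ which is not numerically trivial.\\
For each class $\gamma\ne0$, the members of $\M_2(\gamma)$ which send $p_1$ to $Z$ and have a piece with class outside $L$ form a closed subset, by (P2). Let $\mathcal T$ be the countable set of the irreducible components of all these subsets. Every $T\in\mathcal T$ satisfies (a) and (b), and we look for one which satisfies (c).\par
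\medskip
{\bf Step 1} \quad Choice of a point.\par
\medskip
Let $T\in\mathcal T$ and let $\alpha\ne0$ be a class. By Proposition (\ref{facts}.b), the free two-pointed maps of class $\alpha$ which send the second point to $e_2(T)$ form a family of dimension at most $n+m(\alpha)-1-\codim e_2(T)$. There are countably many pairs $(T,\alpha)$. So a very general point $x$ lies outside $Z\cup X^{\rm nf}$, satisfies Lemma (\ref{curve}) for $D$, and has the following property:
\begin{itemize}
\item[($*$)] for all $T$ and $\alpha$, the maps $g:(\pu,p,q)\to X$ of class $\alpha$ with $g(p)=x$ and $g(q)\in e_2(T)$ form, up to isomorphism, a family of dimension at most $m(\alpha)-1-\codim e_2(T)$.
\end{itemize}
Here the family is empty if the bound is negative. We fix such a point $x$.\par
\medskip
{\bf Step 2} \quad A family of curves from $x$ to $Z$.\par
\medskip
By Lemma (\ref{curve}) there is an irreducible rational curve through $x$ which meets $Z$ and whose class $\beta$ satisfies
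$$D\cdot\beta\neq0,\qquad m:=m(\beta)>2a .$$
The maps $(\pu,p_1,p_2)\to X$ of class $\beta$ which send $p_1$ to $x$ are free, so they form a smooth stack of pure dimension $m-1$. Since $X$ is smooth, every component of the preimage of $Z$ under $e_2$ has codimension at most $a$ in this stack. Take a component containing the normalization of our curve, and let $S$ be a normal projective variety, finite over its closure in $\M_2(\beta)$, which carries a family. Then
\begin{equation}\label{dims}
s:=\dim S\ \ge\ m-1-a\ \ge\ 1 .
\end{equation}
A general member of $S$ is birational onto its image. The image is not contained in $Z$, so it determines the two marked points up to finitely many choices. By Lemma (\ref{psi}) we have $\psi^s>0$.\par
\medskip
{\bf Step 3} \quad Choice of a degeneration.\par
\medskip
On $S$ the classes $e_1^*D$ and $e_2^*D$ are numerically trivial, because $e_1$ is constant and $D\perp\cycx{Z}$. Intersecting the relation of Lemma (\ref{relation}) with $\psi^{s-1}$ we find
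$$\sum c_\Delta\ \psi^{s-1}\cdot\Delta=-(D\cdot\beta)\,\psi^s\neq0 .$$
So one of the divisors $\Delta$ of that lemma satisfies
\begin{equation}\label{nonzero}
\psi^{s-1}\cdot\Delta\ne0 .
\end{equation}
Let $f:(C,p_1,p_2)\to X$ be a general member of $\Delta$, and let $C_0$ be the component of $C$ containing $p_1$. Let $q_1,\dots,q_k$ be the nodes of $C$ on $C_0$, and let $G_1,\dots,G_k$ be the trees attached to $C_0$ at these nodes. Some node separates $p_1$ from $p_2$, so $p_2\notin C_0$, and we may assume that $p_2\in G_1$.\\
The divisor $D$ has nonzero degree on a subtree of $G_1$, so $G_1$ has a piece whose class is not in $L$. The trees $G_2,\dots,G_k$ carry no marked point, so by stability $f$ is not constant on any of them. Since $i_X\ge1$, every piece has positive anticanonical degree.\par
\smallskip
Replace $\Delta$ by a finite cover and cut the family along $q_1,\dots,q_k$. The component $(C_0,p_1,q_1,\dots,q_k)$ gives a morphism $\mu$ from $\Delta$ to a space of stable maps with $k+1$ marked points, and $\psi_{|\Delta}$ is a pull-back via $\mu$. By (\ref{dims}) and (\ref{nonzero}),
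\begin{equation}\label{image}
\dim\mu(\Delta)\ \ge\ s-1\ \ge\ m-2-a .
\end{equation}

\medskip
{\bf Step 4} \quad The map $f$ is not constant on $C_0$.\par
\medskip
Otherwise $f(C_0)=x$ and $\mu(\Delta)\subseteq\overline M_{0,k+1}\times\{x\}$, which has dimension $k-2$. Each $G_j$ then has a piece through $x$. This piece is free, so it has anticanonical degree at least two, and therefore $2k\le m$. By (\ref{image}),
$$m-2-a\ \le\ k-2\ \le\ \frac m2-2 ,$$
which contradicts $m>2a$.\par
\medskip
{\bf Step 5} \quad Conclusion.\par
\medskip
Let $\alpha\neq0$ be the class of $f_*C_0$ and let $\gamma$ be the class of $f_*G_1$. Each of $G_2,\dots,G_k$ has anticanonical degree at least one, so
\begin{equation}\label{degrees}
m(\alpha)+(k-1)\ \le\ m-m(\gamma).
\end{equation}
The trees $(G_1,p_2,q_1)$ form an irreducible family of two-pointed stable maps of class $\gamma$. They send the first marked point to $Z$ and have a piece with class outside $L$, so they all belong to some $T\in\mathcal T$. In particular $f(q_1)\in e_2(T)$.\\
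By ($*$), the maps $(C_0,p_1,q_1)\to X$ depend on at most $m(\alpha)-1-\codim e_2(T)$ parameters, and the points $q_2,\dots,q_k$ add at most $k-1$. Together with (\ref{image}) and (\ref{degrees}) this gives
$$m-2-a\ \le\ \dim\mu(\Delta)\ \le\ m-m(\gamma)-1-\codim e_2(T).$$
Hence $\codim e_2(T)\le a-m(\gamma)+1$, which is (c).
\end{proof}

We now alternate Propositions (\ref{tails}) and (\ref{break}). The first gains $m(\gamma)-1$ dimensions, and the second gives back one for each additional piece.

\begin{proposition}\label{relative}
Let $X$ be rationally connected with $i_X\ge1$. Let $Z\subseteq X$ be an irreducible subvariety and let $L$ be a subspace containing $\cycx{Z}$. Then there are rational curves $C_1,\dots,C_r$ whose classes form a basis of $\cycl(X)/L$ and which satisfy
$$\sum_{j=1}^r(\kd C_j-1)\ \le\ \codim Z .$$
\end{proposition}

\begin{proof}
We use induction on $r=\codim L$, the case $r=0$ being trivial. If $r>0$, let $T\subseteq\M_2(\gamma)$ be as in Proposition (\ref{tails}), and apply Proposition (\ref{break}) to it. We get pieces $\Gamma_1,\dots,\Gamma_p$ whose classes add up to $\gamma$, and an irreducible subvariety $Z'$ such that
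$$\cycx{Z'}\subseteq L':=L+\langle[\Gamma_1],\dots,[\Gamma_p]\rangle$$
and
$$\dim Z'-\dim Z\ \ge\ (m(\gamma)-1)-(p-1)\ =\ \sum_{j=1}^p(m(\Gamma_j)-1).$$
By property (b) we have $L'\ne L$. Among the supports of the $\Gamma_j$ choose curves $C_1,\dots,C_t$ whose classes form a basis of $L'/L$. All the terms of the last sum are nonnegative, and replacing a piece by its support does not increase the anticanonical degree. Hence
$$\sum_{j=1}^t(\kd C_j-1)\ \le\ \codim Z-\codim Z' .$$
The induction hypothesis for $Z'$ and $L'$ provides the remaining curves.
\end{proof}

\section{Bounds on the Picard number}\label{secmain}

\begin{proof}[Proof of Theorem (\ref{main})]
Let $\Gamma_1+\dots+\Gamma_p$ be the cycle given by Theorem (\ref{structure}), through a very general point $x\notin X^{\rm nf}$.\\
If $p=d$, then $\rho_X\le d$. If $p\le d-1$, we apply Proposition (\ref{relative}) to the subvariety $Z$ and to $L=\langle[\Gamma_1],\dots,[\Gamma_p]\rangle$, and we get
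$$(i_X-1)(\rho_X-\dim L)\ \le\ \codim Z\ \le\ p-1 .$$
In both cases
\begin{equation}\label{bound}
\rho_X\ \le\ p+\left\lfloor\frac{p-1}{i_X-1}\right\rfloor .
\end{equation}
The right hand side increases with $p$. So either $p=d$ and $\rho_X\le d$, or
\begin{equation}\label{bound2}
\rho_X\ \le\ d-1+\left\lfloor\frac{d-2}{i_X-1}\right\rfloor .
\end{equation}
Both bounds are at most $2d-3$, since $d\ge3$ and $i_X\ge2$. This proves the first assertion.\par
\smallskip
If $i_X>d/2$, then $d-2<2(i_X-1)$ and (\ref{bound2}) gives $\rho_X\le d$. This proves (1).\\
If $i_X\ge d$, then (\ref{bound2}) gives $\rho_X\le d-1$. So $\rho_X=d$ forces $p=d$, and the $d$ lines $\Gamma_j$ span $\cycl(X)$. They are therefore numerically independent, and (2) follows from case (1) of Theorem (\ref{structure}).\\
Finally, one of the $\Gamma_j$ passes through $x$. Its support is a free curve, so it belongs to a dominating family and has $H$-degree at least $\ell$. Hence $p\le d-\ell+1$, and (3) follows from (\ref{bound}).
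\end{proof}

For Fano manifolds of arbitrary pseudoindex the same argument gives the following.

\begin{proposition}\label{one}
Let $(X,H)$ be a rationally $d$-connected Fano manifold, with $d\ge3$. Let $\Lambda\subseteq\cycl(X)$ be the span of the rational curves of anticanonical degree one. Then $\rho_X-\dim\Lambda\le2d-3$.
\end{proposition}

\begin{proof}
In case (1) of Theorem (\ref{structure}) we have $\rho_X\le d$. In case (2), $\cycl(X)$ is spanned by $\Gamma_1,\dots,\Gamma_p$ and by the curves $C_j$ of Proposition (\ref{relative}). At most $p-1$ of the $C_j$ have anticanonical degree greater than one, and $2p-1\le2d-3$.
\end{proof}

\begin{remark}
The irreducibility of the connecting curves was used only to treat the case $p=d$. Suppose that two general points of $X$ are joined by a \emph{chain} of rational curves of total degree at most $d$. Then $X$ is rationally connected, and Proposition (\ref{break}) applies to a family of such chains issuing from a general point. So (\ref{bound}) holds for some $p\le d$ whenever $i_X\ge2$. In particular $\rho_X\le2d-1$, and $\rho_X\le d$ if $i_X>d$.
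\end{remark}

\section{Examples}

\begin{example}
\emph{The bounds (1) and (3) of Theorem (\ref{main}) are sharp.}
Fix $1\le\ell\le d$ and set $k=d-\ell$. Take $c\ge3$ and $n\ge kc$, and split the coordinates of $\proj^n$ into blocks $(x_0,x_1,\dots,x_k)$, where $x_1,\dots,x_k$ have $c$ entries each. Let $X$ be the blow-up of $\proj^n$ along the transversal linear spaces $\{x_j=0\}$, $j=1,\dots,k$, that is, the closure of the graph of the projection to $(\proj^{c-1})^k$.\\
Denote by $A$ the pull-back of $\Ol_{\proj^n}(1)$ and by $E_j$ the exceptional divisors. The divisors $A$ and $A_j=A-E_j$ are the pull-backs of the hyperplane classes of the factors of $\proj^n\times(\proj^{c-1})^k$. So
$$H:=\ell A+\sum A_j\qquad\text{and}\qquad -K_X=\big(n+1-k(c-1)\big)A+(c-1)\sum A_j$$
are ample, and $i_X\ge\min\{c-1,\ n+1-k(c-1)\}$, which can be made as large as we wish.\\
The strict transforms of general lines have $H$-degree $d$, so $(X,H)$ is rationally $d$-connected. A curve through a general point has positive $A$-degree, hence $H$-degree at least $\ell$. Equality holds for the strict transforms of the lines
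$$t\mapsto\big(x_0,\ (t-t_1)x_1,\ \dots,\ (t-t_k)x_k\big),$$
which form a dominating family. Finally $\rho_X=k+1=d-\ell+1$; for $\ell=1$ this is $d$.
\end{example}

\begin{example}\label{points}
\emph{Without an assumption on $i_X$ there is no bound.}
As shown in \cite[Section 3]{OP1}, the blow-up $Y$ of $\proj^n$ at $k\le\binom{n+3}{3}-2n-2$ general points, polarized by $3A-\sum E_j$, is rationally $3$-connected, and $\rho_Y=k+1$. In Theorem (\ref{structure}) one can take for $Z$ any exceptional divisor. The strict transform of a line through two of the points has anticanonical degree $3-n$, in accordance with Theorem (\ref{main}).
\end{example}

\begin{example}
\emph{The codimension in Theorem (\ref{structure}) must grow linearly with $d$.}
Let $X=Y^r$, with $Y$ as in Example (\ref{points}), $k\ge 3r$, and the product polarization. It is rationally $d$-connected with $d=3r$. A subvariety $Z$ of codimension less than $r$ dominates at least one factor, so $\dim\cycx{Z}\ge k+1>d$. Thus every subvariety with $\dim\cycx{Z}\le d$ has codimension at least $d/3$.
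\end{example}

\begin{example}
\emph{Pseudoindex one.}
Let $X$ be a product of $r$ del Pezzo surfaces of degree one, with $H=-K_X$. Curves which project to the strict transform of a line of $\proj^2$ in each factor join two general points, so $X$ is rationally $d$-connected with $d=3r$. Here $\rho_X=9r=3d$. So the bound $2d-3$ fails for Fano manifolds with $i_X=1$, and the subspace $\Lambda$ cannot be omitted from Proposition (\ref{one}).
\end{example}

\end{document}
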